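# The thin film Muskat system in the Wiener algebra: a short proof by power series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruell and Granero-Belinchón proved global existence, exponential decay and conditional uniqueness for the two-phase thin film Muskat system, for data of explicit size in the Wiener algebra. We give a short, elementary proof. We expand the solution in powers of the datum and apply the energy inequality to the sum of the norms of the terms. One induction then gives absolute convergence, regularity and decay, with no compactness, continuation or fixed point argument. The size condition is weaker than the original one, and the solution lies in the uniqueness class. A separate final section treats the Stokes system and Sobolev regularity.

## 1. Introduction

### 1.1 The problem

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Write the thicknesses of the two fluid layers as $m_1+u_1$ and $m_2+u_2$, where $m_1,m_2>0$ are their means. The thin film Muskat system is

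$$\partial_tu_i+\partial_x\big[(m_i+u_i)(P\partial_x^3u-Q\partial_xu)_i\big]=0\quad(i=1,2),\qquad u(0)=u_{\rm in},\tag{1}$$

where

$$P=\begin{pmatrix}A_\gamma&A\\A_\mu&A_\mu\end{pmatrix},\qquad Q=\begin{pmatrix}b_\rho&b\\b_\mu&b_\mu\end{pmatrix},\qquad A_\mu=\mu A,\quad b_\mu=\mu b,\quad \mu,b,b_\rho>0 .$$

With surface tension, $A_\gamma>A>0$ and the system has order $s=4$. Without it, $P=0$ and $s=2$; in that case all terms and conditions coming from $P$ are omitted below.

For a real mean-zero function $w$, scalar or $\mathbb R^2$-valued, put

$$\|w\|_r=\sum_{k\ne0}|k|^r|\hat w(k)|,$$

where $|\cdot|$ is the $\ell^1$ norm on $\mathbb C^2$. Let $\mathcal A^r$ be the corresponding Wiener space. Numerical subscripts on norms always refer to these spaces. The norms increase with $r$, and $\|\partial_x^rw\|_{L^\infty}\le\|w\|_r$ for integer $r$. By Hölder's inequality,

$$\|w\|_r\le\|w\|_0^{1-r/s}\|w\|_s^{r/s}\qquad(0\le r\le s).\tag{2}$$

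A *weak solution* on $[0,T)$ is a mean-zero $u\in L^1(0,T;W^{s-1,1})$, with integrable flux, that satisfies (1) against test functions in $C^1_c([0,T)\times\mathbb T)$. This is the notion of [BG, Definitions 1 and 2], up to misprints there.

Throughout, $u_{\rm in}\in\mathcal A^0$, $\varepsilon=\|u_{\rm in}\|_0$, and

$$\alpha_1=m_1A_\gamma-m_2A_\mu,\quad\alpha_2=m_2A_\mu-m_1A,\quad\beta_1=m_1b_\rho-m_2b_\mu,\quad\beta_2=m_2b_\mu-m_1b .$$

### 1.2 Known results

System (1) was derived by Escher, Matioc and Matioc [EMM1]. Stability of flat states under non-explicit smallness conditions in Sobolev norms is due to [EMM1, EM]. Nonnegative global weak solutions were constructed in [ELM, LM].

The result we reprove is the main theorem of Bruell and Granero-Belinchón, [BG, Theorem 1], together with its version for $s=2$, [BG, Theorem 2].

**Theorem BG.** *Assume $\varepsilon<\min_i m_i$ and*

$$\delta_A:=\min_i\alpha_i-(A_\mu+2A_\gamma+2A)\varepsilon>0,\qquad\delta_b:=\min_i\beta_i-(2b_\rho+2b+4b_\mu)\varepsilon>0 .$$

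*(a) There is a global weak solution which, for all $T>0$ and $0\le\theta<\frac12$, belongs to*

$$L^\infty((0,T)\times\mathbb T)\cap L^{\frac s{s-1}}(0,T;W^{s-1,\infty})\cap L^1(0,T;C^{s-1+\theta})\cap\mathcal M(0,T;W^{s,\infty})\cap L^2(0,T;H^{s/2}),$$

*where $\mathcal M$ denotes Radon measures.*

*(b) It satisfies $\|u_1(t)\|_{L^\infty}+\|u_2(t)\|_{L^\infty}\le\varepsilon e^{-(\delta_A+\delta_b)t}$.*

*(c) Weak solutions are unique in $L^1(0,T;\mathcal A^s)$.*

The proof in [BG] uses $\|u\|_0$ as a Lyapunov functional, in the spirit of [LL, CCGS], and closes the estimate by a continuity argument. It then builds Galerkin approximations and bounds their time derivatives. The limit is taken by weak and weak-$*$ compactness in four spaces and two applications of Simon's compactness theorem. The resulting solution is not shown to lie in the class (c), and (c) is only sketched.

The other established method in Wiener spaces is contraction, due to Duchon and Robert [DR] and used for a fourth-order equation by Ambrose [A]. Recently Fanelli, Granero-Belinchón, Magliocca and Pageard [FGMP] used a fixed point argument to obtain existence and uniqueness in $C_b\mathcal A^0\cap L^1\mathcal A^4$. Their theorem covers a general class of *scalar* equations, for data below an unspecified threshold, so it does not give Theorem BG.

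The standard contraction also loses in the constant. With dissipation $\alpha$ and bilinear constant $C$, an invariant ball of radius $r$ requires $\varepsilon+Cr^2/\alpha\le r$, hence $\varepsilon\le\alpha/(4C)$. The Lyapunov estimate needs only $\varepsilon<\alpha/C$.

### 1.3 What is new

Let $p_i$ and $q_i$ be the largest entries in row $i$ of $P$ and $Q$. Put $p=\max_ip_i$ and $q=\max_iq_i$.

**Theorem 1.** *Assume*

$$\alpha_i>(p+p_i)\varepsilon,\qquad\beta_i>(q+q_i)\varepsilon\qquad(i=1,2),\tag{H}$$

*and put $\delta=\min_i(\alpha_i+\beta_i)-(p+q)\varepsilon$. Then (1) has a global weak solution with*

$$u\in C([0,\infty);\mathcal A^0)\cap L^1(0,\infty;\mathcal A^s),\qquad\|u(t)\|_0\le\varepsilon e^{-\delta t}.\tag{3}$$

*For every $T>0$ it is the only weak solution in $L^1(0,T;\mathcal A^s)$.*

**Theorem 1 implies Theorem BG.** First, $q+q_i\le2b_\rho+2b+4b_\mu$. Next, $p_1=A_\gamma$ and $p_2=A_\mu$, so $p+p_i\le A_\mu+2A_\gamma$ unless $i=2$ and $p+p_2=2A_\mu$. In that case $\delta_b>0$ gives

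$$\alpha_2=(A/b)\beta_2>4A_\mu\varepsilon .$$

Thus (H) holds, and clearly $\delta\ge\delta_A+\delta_b$. By (2) and (3), $u\in L^{s/r}(0,\infty;C^r)$ for $r=0,\dots,s$. This gives every space in (a). ∎

Power series in the datum are classical; see Sinai [S] for the Navier–Stokes equations. The point here is that such a series converges absolutely *up to the Lyapunov threshold*, and that the Lyapunov estimate itself proves the convergence. I have not found this argument in the literature.

The proof also settles two details in the arXiv version of [BG].

- The nonlinear estimates there add up to $4A_\mu+2A_\gamma+2A$, whereas the theorem has $A_\mu+2A_\gamma+2A$. Lemma 2 is sharp enough to give the theorem as printed, including its decay rate.
- The uniqueness sketch takes for granted that a weak solution in $L^1\mathcal A^s$ is bounded in $\mathcal A^0$. Lemma 3 proves this.

Section 2 is the complete proof of Theorem 1, and uses none of the results cited above. Section 3 is a supplement on the remaining theorems of [BG].

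## 2. Proof of Theorem 1

Write (1) as $\partial_tu+Lu=B(u,u)$, where $L$ is the Fourier multiplier

$$L(k)=\operatorname{diag}(m_1,m_2)(k^4P+k^2Q)$$

and

$$B(v,w)_i=-\partial_x\big[v_i\,(P\partial_x^3w-Q\partial_xw)_i\big].$$

Define

$$D(w)=\sum_i\big(\alpha_i\|w_i\|_4+\beta_i\|w_i\|_2\big),$$

$$K(w)=p\|w\|_4+q\|w\|_2+\sum_i\Big[p_i\big(\|w_i\|_4-\|w_i\|_0\big)+q_i\big(\|w_i\|_2-\|w_i\|_0\big)\Big].$$

Then $0\le K(w)\le C\|w\|_s$, and

$$D(w)-\varepsilon K(w)=\sum_i\Big[\big(\alpha_i-(p+p_i)\varepsilon\big)\|w_i\|_4+\big(\beta_i-(q+q_i)\varepsilon\big)\|w_i\|_2+(p_i+q_i)\varepsilon\|w_i\|_0\Big].$$

By (H) there is therefore $\kappa>0$ such that

$$D(w)-\varepsilon K(w)\ge\max\{\delta\|w\|_0,\ \kappa\|w\|_s\}.\tag{4}$$

### 2.1 Two inequalities

**Lemma 1.** *Let $0<T\le\infty$, $w(0)\in\mathcal A^0$ and $F\in L^1(0,T;\mathcal A^0)$. The solution of $\partial_tw+Lw=F$, defined mode by mode, lies in $W^{1,1}(0,T;\mathcal A^0)\cap L^1(0,T;\mathcal A^s)$, and*

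$$\frac d{dt}\|w\|_0+D(w)\le\|F\|_0\quad\text{a.e.}$$

*Proof.* The symbol $L(k)$ is real and even, so $w$ is real. For each $k$ and almost every $t$,

$$\partial_t|\hat w_1|\le-L_{11}|\hat w_1|+L_{12}|\hat w_2|+|\hat F_1|,$$

and the same holds with the indices exchanged. Adding the two inequalities gives

$$\partial_t|\hat w(k)|+\sum_i(\alpha_ik^4+\beta_ik^2)|\hat w_i(k)|\le|\hat F(k)|.\tag{5}$$

Integrating in $t$ and summing in $k$ shows that $w\in L^1\mathcal A^s$. Hence $\partial_tw=F-Lw\in L^1\mathcal A^0$, and we may sum (5) itself. ∎

**Lemma 2.** *For $v,w\in\mathcal A^s$,*

$$\|B(v,w)\|_0+\|B(w,v)\|_0\le\|v\|_0K(w)+\|w\|_0K(v).$$

*Proof.* For real mean-zero scalar functions $\phi,\psi$ and $r\in\{2,4\}$,

$$\|\partial_x(\phi\,\partial_x^{r-1}\psi)\|_0\le\sum_{j,l\ne0}|j+l|\,|l|^{r-1}|\hat\phi(j)||\hat\psi(l)|.$$

Since $|\hat\phi|$ is even, we may replace $|j+l|$ by $\frac12(|l+j|+|l-j|)=\max(|j|,|l|)$. Also $\max(|j|,|l|)^r\le|l|^r+|j|^r-1$. So the sum is at most

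$$\|\phi\|_0\|\psi\|_r+(\|\phi\|_r-\|\phi\|_0)\|\psi\|_0 .$$

Consequently the $P$-part of $B(v,w)$ has norm at most

$$p\|v\|_0\|w\|_4+\|w\|_0\sum_ip_i(\|v_i\|_4-\|v_i\|_0).$$

The $Q$-part satisfies the same bound with $q,q_i,2$ in place of $p,p_i,4$. Now add the bounds with $v$ and $w$ exchanged. ∎

### 2.2 Existence and decay

Define $u^1,u^2,\dots$ (the superscripts are indices) by the linear problems

$$\partial_tu^n+Lu^n=F^n:=\sum_{a+c=n}B(u^a,u^c),\qquad u^1(0)=u_{\rm in},\quad u^n(0)=0\ \ (n\ge2).$$

Here $a,c\ge1$, so $F^1=0$. By Lemmas 1 and 2, each $u^n$ lies in $W^{1,1}(0,\infty;\mathcal A^0)\cap L^1(0,\infty;\mathcal A^s)$. Put

$$X_N(t)=\sum_{n\le N}\|u^n(t)\|_0 .$$

We show by induction that $X_N\le\varepsilon$ for all $t$. This is trivial for $N=0$. Suppose it holds for $N-1$. The forcing terms $F^1,\dots,F^N$ involve only $u^1,\dots,u^{N-1}$, so the two lemmas give

$$X_N'+\sum_{n\le N}D(u^n)\le\sum_{a,c<N}\|B(u^a,u^c)\|_0\le X_{N-1}\sum_{n<N}K(u^n)\le\varepsilon\sum_{n\le N}K(u^n).\tag{6}$$

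Since $X_N(0)=\varepsilon$, inequality (4) yields

$$X_N(t)\le\varepsilon e^{-\delta t},\qquad\kappa\sum_{n\le N}\int_0^\infty\|u^n\|_s\,dt\le\varepsilon.\tag{7}$$

This closes the induction.

By (7), the series $u=\sum_nu^n$ converges absolutely in $L^1\mathcal A^s$. By the last two inequalities in (6), $\sum_{a,c}B(u^a,u^c)$ converges absolutely in $L^1\mathcal A^0$, and by bilinearity its sum is $B(u,u)$. Hence $\sum_n\partial_tu^n$ also converges absolutely in $L^1\mathcal A^0$, and summing the linear equations gives

$$\partial_tu+Lu=B(u,u),\qquad u(0)=u_{\rm in}.$$

Thus $u\in W^{1,1}(0,\infty;\mathcal A^0)$ solves (1), and (3) follows from (7).

### 2.3 Uniqueness

Let $v\in L^1(0,T;\mathcal A^s)$ be a weak solution with the same datum. By Lemma 3 below, $v\in L^\infty(0,T;\mathcal A^0)$. So Lemma 1 applies to $w=v-u$, which solves

$$\partial_tw+Lw=B(u,w)+B(w,u)+B(w,w).$$

By Lemma 2 and $\|u\|_0\le\varepsilon$,

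$$\frac d{dt}\|w\|_0+D(w)\le\varepsilon K(w)+\big(K(u)+K(w)\big)\|w\|_0 .$$

We have $D\ge\varepsilon K$, and $K(u)+K(w)\in L^1(0,T)$. Gronwall's inequality gives $w=0$.

The next lemma is needed only because Theorem BG(c) assumes no bound uniform in time.

**Lemma 3.** *A weak solution $v\in L^1(0,T;\mathcal A^s)$ of (1) lies in $L^\infty(0,T;\mathcal A^0)$.*

*Proof. Step 1: $v$ is bounded.* The function $h=m_i+v_i$ solves $h_t+(hV)_x=0$, with velocity $V=(P\partial_x^3v-Q\partial_xv)_i\in L^1(0,T;C^1)$. We use the standard argument for such continuity equations (cf. [DL]).

Let $U_0$ be a primitive of $h(0)$ and put $U=U_0-\int_0^thV\,d\tau$. Then $U_x=h$ and $U_t+VU_x=0$. If $\Phi_t$ is the flow of $V$, then $U_0\circ\Phi_t^{-1}$ solves the same transport equation. The difference $Z=U-U_0\circ\Phi_t^{-1}$ is periodic, lies in $W^{1,1}((0,T)\times\mathbb T)$, and vanishes at $t=0$. By the chain rule,

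$$\frac d{dt}\int_{\mathbb T}|Z|=\int_{\mathbb T}V_x|Z|,$$

so $Z=0$. Hence $|h|\le\|h(0)\|_{L^\infty}\exp\int_0^T\|V_x\|_{L^\infty}dt$.

*Step 2.* Let $\omega(k)=\min(1,n/|k|)$ and $y_n(t)=\sum_k\omega(k)|\hat v(t,k)|$. By Step 1 and Cauchy–Schwarz, each $y_n$ is bounded. As functions of $|k|$, $\omega$ is nonincreasing and $|k|\omega$ is nondecreasing. With $\nu=\max(|j|,|l|)$, this gives

$$\omega(j+l)|j+l|\,|l|^{s-1}\le2\nu^s\omega(\nu)\le2\big(|j|^s\omega(l)+|l|^s\omega(j)\big).$$

Therefore $\sum_k\omega(k)|\widehat{B(v,v)}(k)|\le C\|v\|_s\,y_n$, with $C$ independent of $n$.

By the weak formulation, each $\hat v(\cdot,k)$ is absolutely continuous and satisfies (5) with $F=B(v,v)$. Hence

$$y_n(t)\le\varepsilon+C\int_0^t\|v\|_s\,y_n\,d\tau .$$

Apply Gronwall's inequality and let $n\to\infty$. ∎

This completes the proof of Theorem 1, and so of Theorem BG.

## 3. Supplement: the other theorems of [BG]

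The thin film Stokes system [EMM2], in the normalization of [BG], is

$$\partial_tu=\partial_x\big[H(m+u)\,\mathscr Du\big],\tag{8}$$

where $\mathscr D=-\partial_x^3$ (so $s=4$) or $\mathscr D=\partial_x$ (so $s=2$), and

$$H=M\Gamma,\qquad M(f,g)=\begin{pmatrix}2f^3&3f^2g\\3f^2g&2\mu g^3+6fg^2\end{pmatrix},\qquad\Gamma=\begin{pmatrix}\rho&1\\1&1\end{pmatrix},\qquad\rho,\mu>0 .$$

Put $\lambda_1=(H_{11}-H_{21})(m)$ and $\lambda_2=(H_{22}-H_{12})(m)$. Let $c_{j,d}$ be the coefficient of $r^d$ in $(H_{1j}+H_{2j})(m_1+r,m_2+r)$. Explicitly,

$$c_{1,1}=(9\rho+3)m_1^2+(6\rho+18)m_1m_2+(6\mu+6)m_2^2,$$

$$c_{1,2}=(12\rho+12)m_1+(3\rho+6\mu+15)m_2,\qquad c_{1,3}=5\rho+2\mu+9,$$

and $c_{2,d}$ is $c_{1,d}$ with $\rho=1$. The constants $\Sigma_1,\Sigma_2$ of [BG, Theorem 5] are exactly

$$\Sigma_j=\lambda_j-\sum_{d=1}^3\big(c_{j,d}+d(c_{1,d}+c_{2,d})\big)\varepsilon^d .$$

**Theorem 2.** *(a) If $\varepsilon<\min_im_i$ and $\delta:=\min_j\Sigma_j>0$, then (8) has a global solution with datum $u_{\rm in}$ satisfying (3).*

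*Let $u$ be this solution or the one from Theorem 1.*

*(b) For every $T>0$, $u$ is the only weak solution with its datum in*

$$Y=L^\infty((0,T)\times\mathbb T)\cap L^{s/(s-1)}(0,T;W^{s-1,\infty}).$$

*(c) If $u_{\rm in}\in H^{s/2}$, then $u\in C_b([0,\infty);H^{s/2})\cap L^2(0,\infty;H^s)$, and*

$$\|u(t)\|_{H^r}\le Ce^{-(1-2r/s)\delta t}\qquad(0\le r<s/2).$$

Part (c) gives [BG, Theorems 3, 4 and 6] without their additional size conditions. Part (b) gives uniqueness in the whole class in which [BG] proves existence. By the Landau–Kolmogorov inequality, $Y$ contains every bounded element of $L^1(0,T;\mathcal A^s)$. For (8), unlike (1), we make no claim about unbounded weak solutions.

### Proof of (a)

Lemma 1 holds with $L(k)=|k|^sH(m)$ and $D(w)=\sum_j\lambda_j\|w_j\|_s$. The nonlinearity is a sum of terms

$$\gamma\,\partial_x(u_{i_1}\cdots u_{i_d}\mathscr Du_j),\qquad\gamma\ge0,\quad1\le d\le3.$$

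For fixed $(j,d)$, the coefficients $\gamma$ in the two equations add up to $c_{j,d}$. Define $u^n$ as before, by substituting $\sum_nu^n$ and collecting the terms of total index $n$.

Put $Z_r=\sum_{n<N}\|u^n\|_r$ and assume inductively that $Z_0\le\varepsilon$. Hölder's inequality gives $Z_1Z_{s-1}\le Z_0Z_s$. By the Leibniz rule, one such term contributes to $\sum_{n\le N}\|F^n\|_0$ at most

$$\gamma\Big(Z_0^d\sum_{n<N}\|u_j^n\|_s+dZ_0^{d-1}Z_1Z_{s-1}\Big)\le\gamma\varepsilon^d\sum_{n\le N}\big(\|u_j^n\|_s+d\|u^n\|_s\big).$$

So (6) becomes

$$X_N'+\sum_{n\le N}\sum_j\Sigma_j\|u_j^n\|_s\le0 .$$

This gives (7) with $\kappa=\delta$. The same bounds make the multilinear series absolutely convergent in $L^1\mathcal A^0$, so we may sum the equations as in §2.2. ∎

### A common structure

For (b) and (c) we use the symmetry behind the energy functionals of [EMM1, EMM2]. Both systems have the form

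$$\partial_tu+\partial_x\big[M(m+u)(S\partial_x^3u-R\partial_xu)\big]=0 .$$

For (8), $(S,R)$ is $(\Gamma,0)$ or $(0,\Gamma)$. For (1),

$$M(f,g)=\operatorname{diag}(f,\mu g),\qquad S=\begin{pmatrix}A_\gamma&A\\A&A\end{pmatrix},\qquad R=\begin{pmatrix}b_\rho&b\\b&b\end{pmatrix}.$$

Let $G=S$ if $s=4$ and $G=R$ if $s=2$. Then $G$ is positive definite. For (1), this follows from $A_\gamma>A$ when $s=4$, and from $m_1(b_\rho-b)=\beta_1+\beta_2>0$ when $s=2$. For (8), $\lambda_1,\lambda_2>0$ force $\det H(m)>0$, while $\det M=4\mu f^3g^3+3f^4g^2>0$ for $f,g>0$. Hence $\rho>1$.

In all cases $\varepsilon<\min_im_i$. For (1) this follows from $m_iq_i>\beta_i>2q_i\varepsilon$. Thus $M_u:=M(m+u)$ is bounded and uniformly positive definite.

### Proof of (b)

Let $v\in Y$ be a weak solution, possibly with a different datum. Then $w=v-u$ solves $w_t+J_x=0$, where $J\in L^{s/(s-1)}L^2$ is the difference of the fluxes. By interpolation, $w_x\in L^sL^2$. Testing with the Fourier partial sums of $Gw$ and passing to the limit therefore gives

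$$\frac12\frac d{dt}\int w\cdot Gw=\int Gw_x\cdot J .$$

Put $y=\|w\|_{L^2}$, $z=\|\partial_x^{s/2}w\|_{L^2}$ and $\sigma=\|v\|_{W^{s-1,\infty}}$.

If $s=2$, then $J=-M_uGw_x+O(\sigma|w|)$. The right side is at most $-cz^2+C\sigma yz\le C\sigma^2y^2$.

If $s=4$, then $J=M_uGw_{xxx}+O(|w_x|+\sigma|w|)$. Integrate the leading term by parts once, and use $\|w_x\|_{L^2}^2\le yz$ and Young's inequality. The right side is at most

$$-cz^2+C\big(\|u\|_1y^{1/2}z^{3/2}+yz+\sigma y^{3/2}z^{1/2}\big)\le C\big(1+\|u\|_1^4+\sigma^{4/3}\big)y^2 .$$

In both cases the coefficient of $y^2$ is integrable in time, by (2) and the definition of $Y$. Hence

$$\|v(t)-u(t)\|_{L^2}\le C\|v(0)-u(0)\|_{L^2}\quad\text{on }(0,T),\tag{9}$$

with $C$ uniform for $v$ in bounded subsets of $Y$. ∎

### Proof of (c)

First let $u_{\rm in}$ be a trigonometric polynomial of degree $k_0$. Then $u^n$ has frequencies at most $nk_0$ and is $n$-homogeneous in the datum. The hypotheses are strict, so they also hold for $\lambda u_{\rm in}$ with some $\lambda>1$. By (7),

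$$\|u^n(t)\|_r\le(nk_0)^r\lambda^{1-n}\varepsilon$$

for every $r$. Hence $u$ is smooth.

Put $\Lambda=(-\partial_x^2)^{s/2}$, $y=\|\partial_x^{s/2}u\|_{L^2}$ and $z=\|\Lambda u\|_{L^2}$. Write $u_t=-M_uG\Lambda u+E$.

- If $s=2$, then $|E|\le C|u_x|^2$, so $\|E\|_{L^2}\le C\|u\|_1y$.
- If $s=4$, then $|E|\le C(|u_x||u_{xxx}|+|u_x|^2+|u_{xx}|)$, so $\|E\|_{L^2}\le C(\|u\|_1\sqrt{yz}+\|u\|_2)$.

In both cases (2) and Young's inequality give, for any $\eta>0$,

$$\|E\|_{L^2}^2\le\eta z^2+C_\eta\|u\|_s(1+y^2).\tag{10}$$

Testing the equation with $G\Lambda u$ yields

$$\frac d{dt}\int\partial_x^{s/2}u\cdot G\,\partial_x^{s/2}u+cz^2\le C\|u\|_s(1+y^2).$$

Since $\int_0^\infty\|u\|_s\,dt\le\varepsilon/\kappa$, Gronwall's inequality bounds $u$ in $L^\infty(0,\infty;H^{s/2})\cap L^2(0,\infty;H^s)$.

For a general datum, apply this to its Fourier partial sums. Their $\mathcal A^0$ and $H^{s/2}$ norms are no larger than those of $u_{\rm in}$, so the bounds are uniform. They pass to $u$ by (9) and Fatou's lemma. Estimate (10) then holds for $u$ and gives $u_t\in L^2L^2$. Together with $u\in L^2H^s$, this implies continuity in $H^{s/2}$. The decay follows by interpolating between the $H^{s/2}$ bound and (3). ∎
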